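\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathbf D}
\newcommand{\pp}{\mathbf p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\SL}{\operatorname{SL}}

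\begin{document}
\title{Optimal weight bounds for weak and dc-weak eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rustom proved that, for $p\ge13$ and $n\ge2$, dc-weak eigenforms mod $p^n$ of fixed level have unbounded weight. We determine the rate of growth, for every prime and every level. The largest weight filtration of an eigenform over $\OO/\pi^L$ has exact order $p^L$, uniformly in $\OO$ and $L$, and this order is attained by weak eigenforms. In particular there is no weight bound for weak eigenforms mod $p^n$, which answers a question of Kiming, Rustom and Wiese. The bound also fails for the attached Galois representations, where the growth is quadratic in the ramification index.
\end{abstract}

\section{Introduction}

Let $p$ be any prime, and fix a level $N=p^rN_0$ with $p\nmid N_0$ and $r\ge0$. The letter $\OO$ stands for the valuation ring of a finite extension of $\Q_p$, with uniformiser $\pi$ and ramification index $e$. To work ``mod $p^n$'' is to work over one of the rings $\OO/\pi^{e(n-1)+1}$. Their union is
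\[
\overline{\Z/p^n\Z}=\overline{\Z}_p/\{x: v_p(x)>n-1\}.
\]

Chen, Kiming and Wiese \cite{CKW13} distinguish three kinds of eigenform over such a ring. A \emph{strong} eigenform is the reduction of an eigenform on $\Gamma_1(N)$ in characteristic $0$. A \emph{weak} eigenform is the reduction of a cusp form of a single weight which becomes an eigenform after reduction. A \emph{dc-weak} eigenform is obtained in the same way from a divided congruence, that is, from a sum of cusp forms of several weights with integral total $q$-expansion. The \emph{weight filtration} $\omega(f)$ is the least $w$ such that $f$ comes from a divided congruence of level $N$ involving only weights $\le w$.

For $n=1$ the three notions agree, and the weights are bounded by a theorem of Jochnowitz \cite{Joc82}. For larger $n$ the two extreme notions behave in opposite ways.

\begin{theorem}[Kiming--Rustom--Wiese \cite{KRW16}]
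If $p\ge5$ and $p\nmid N$, then $\omega$ is bounded on the strong eigenforms mod $p^n$ of level $N$.
\end{theorem}

\begin{theorem}[Rustom \cite{Rus17}]\label{rustom}
If $p\ge13$, $p\mid N$ and $n\ge2$, then $\omega$ is unbounded on the dc-weak eigenforms mod $p^n$ of level $N$.
\end{theorem}

Whether weak eigenforms have bounded weight was asked in \cite[\S1.5]{KRW16} and left open in \cite{Rus17}. In \cite{Rus} Rustom states the expectation that they do not. Moreover, the proof of Theorem \ref{rustom} rests on a qualitative comparison of two topologies and gives no rate of growth. Our main result settles both points.

\begin{theorem}\label{main}
Let $p$ be any prime and $N\ge1$ any level. There are constants $c,C>0$, depending only on $N$ and $p$, such that the following hold for every $\OO$ and every $L\ge1$.
\begin{enumerate}
\item[(a)] Every dc-weak eigenform $f$ of level $N$ over $\OO/\pi^L$ has $\omega(f)\le Cp^L$. If $f$ is weak, it occurs in a single weight $k\le Cp^L$.
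\item[(b)] There is a weak eigenform $f$ of level $N$ over $\OO/\pi^L$ with $\omega(f)\ge cp^L$.
\end{enumerate}
\end{theorem}

Thus the optimal weight bound mod $p^n$, for weak and dc-weak eigenforms alike, has order $p^{e(n-1)}$, uniformly in $e$ and $n$. The constant $C$ comes from a Noetherian argument. We do not compute it, nor decide whether it can be taken independent of $N$.

We also identify the residual eigenforms above which the weight is unbounded.

\begin{theorem}\label{residual}
Let $n\ge2$ and let $\bar f$ be a mod $p$ eigenform of level $N$. The weak eigenforms mod $p^n$ of level $N$ lifting $\bar f$ have bounded weight filtration if and only if $a_p(\bar f)\ne0$.
\end{theorem}

The exponential growth is caused by $a_p$. One may always replace $a_p$ by $0$ without changing the Galois representation, so one could still hope for a bound on the Galois side. There is none.

\begin{theorem}\label{galois}
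Let $n\ge2$. There are constants $c,C,e_0>0$, depending only on $N$, $p$ and $n$, with the following properties.
\begin{enumerate}
\item[(a)] Every dc-weak eigenform $f$ mod $p^n$ of level $N$ with $a_p(f)=0$ and ramification index at most $e$ has $\omega(f)\le Ce^2$.
\item[(b)] Let $\bar\rho$ be the semisimple mod $p$ representation of a cuspidal eigenform of level $N$, and let $e\ge e_0$. There is a weak eigenform $f$ as in (a), with residual representation $\bar\rho$, such that every dc-weak eigenform $f'$ mod $p^n$ of level $N$ with $a_m(f')=a_m(f)$ for all $m$ prime to $Np$ has $\omega(f')\ge ce^2$.
\end{enumerate}
\end{theorem}

The upper bound in Theorem \ref{main} follows from the inequality $\omega(f)\le Cp^{\nu(f)}$, where $\nu$ is the nilpotence filtration used in \cite{Rus17}. For level one forms mod $2$, Nicolas and Serre \cite{NS12} compared weight and nilpotence precisely, and this led to bounds for $p=2$, $N=1$ and unramified coefficients in \cite{KRW16}. The results of Medvedovsky \cite{Med18} and Truong \cite{Tru26} go in the direction opposite to the one needed here: they bound nilpotence in terms of weight or level.

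We now outline the proof. Sections \ref{dc} and \ref{level} measure the cost in weight of removing a power of $p$ from the level, using the Eisenstein family and Serre's trace argument \cite{Ser73}. Section \ref{hecke} introduces the Hecke algebra $A$ of the kernel of $U$. The main step is in Section \ref{quat}: a form killed by $U$ and by the $L$-th power of the radical of $A$ comes from weights $\le3$ and level $N_0p^{L+O(1)}$. To prove this we pass to a definite quaternion algebra, following an idea of Serre \cite{Ser96}. Howe \cite{How} lifted that idea to an isomorphism of completed Hecke algebras. We need a quantitative comparison, and we get it from an Artin--Rees lemma over an Iwasawa algebra, proved in the Appendix. Section \ref{upper} deduces the upper bounds.

For the lower bounds, Section \ref{lower} uses the familiar $U$-eigenvectors $\sum_i a^iV^ig$ (see \cite[Chapter II]{Gou88}). Section \ref{gal} combines Rustom's device of sending a parameter of the Hecke algebra to a uniformiser with a dimension count. As in \cite{BK15}, the dimension input is the infinite fern.

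\section{Divided congruences}\label{dc}

For $M=N_0p^s$, let $S_k(M)\subset\Z_p[[q]]$ be the $\Z_p$-span of the cusp forms of weight $k$ on $\Gamma_1(M)$ with integer coefficients. Put
\[
D_w(M)=\Z_p[[q]]\cap\bigoplus_{k=1}^wS_k(M)[1/p],\qquad D=\bigcup_{w,s}D_w(N_0p^s).
\]
Both $S_k(M)$ and $D_w(M)$ are direct summands of $\Z_p[[q]]$. For a $\Z_p$-module $R$ we may therefore view $S_k(M,R)=S_k(M)\otimes R$ and $D_w(M,R)=D_w(M)\otimes R$ inside $R[[q]]$, and membership is unaffected by enlarging $R$.

We use the following facts from \cite{Kat75a,Kat75b} and \cite[Chapters I--II]{Gou88}. Let $\VV$ be Katz' ring of functions of triples $(E,\iota,\varphi)$ over $p$-adically complete rings, where $E$ is an elliptic curve, $\iota:\mu_{N_0}\hookrightarrow E$, and $\varphi:\widehat E\cong\widehat{\mathbb G}_m$. The ring $\VV/p$ is a domain, it is integral over the coordinate ring of the ordinary $j$-line, and $q$-expansion is injective on it. Every sum of modular forms of levels $N_0p^s$ with expansion in $\Z_p[[q]]$ belongs to $\VV$. There are operators
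\begin{equation}\label{katz}
\begin{aligned}
T_\ell f(E,\iota,\varphi)&=\ell^{-1}\textstyle\sum_\psi f(\psi E,\psi\iota,\varphi\psi^{-1})&&(\ell\ne p),\\
S_\ell f(E,\iota,\varphi)&=\ell^{-2}f(E,\ell\iota,\ell^{-1}\varphi)&&(\ell\nmid N_0p),\\
[x]f(E,\iota,\varphi)&=f(E,\iota,x^{-1}\varphi)&&(x\in\Z_p^\times),
\end{aligned}
\end{equation}
where $\psi$ runs over the $\ell$-isogenies from $E$ with $\psi\iota$ injective. In weight $k$ these are the usual $T_\ell$, the operator $\ell^{k-2}\langle\ell\rangle$, and $x^k\langle x\rangle_p$, where $\langle x\rangle_p$ is the diamond operator at $p$. They preserve each $D_w(M)$. They commute with
\[
U:\sum a_mq^m\mapsto\sum a_{pm}q^m,\qquad V:\sum a_mq^m\mapsto\sum a_mq^{pm}.
\]
The operator $U$ preserves $D_w(M)$ if $p\mid M$, and $VD_w(M)\subset D_w(Mp)$.

\begin{definition}
Let $R$ be a finite local $\Z_p$-algebra (finite as a set). A dc-weak eigenform of level $N$ over $R$ is an element $f\in\bigcup_wD_w(N,R)$ with $a_1(f)=1$ which is an eigenvector for $U$ and all $T_\ell$, $S_\ell$. It is weak if it lies in some $S_k(N,R)$. Its weight filtration $\omega(f)$ is the least $w$ with $f\in D_w(N,R)$.
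\end{definition}

If $p\nmid N$ and $p^nR=0$, then $T_p=U$ on $S_k(N,R)$ for $k>n$. Using $T_p$ in place of $U$, as in \cite{KRW16}, therefore makes no difference to weight bounds.

Put $\pp=p$ for odd $p$ and $\pp=4$ for $p=2$. Write
\[
\gamma=1+\pp,\qquad\gamma_s=\gamma^{p^s},\qquad M_s=N_0\pp p^s,\qquad\Lambda=\Z_p[[Y-1]].
\]
The Eisenstein family (\cite{Ser73}, \cite[\S2.2]{CM98}) is a series $\EE(Y)\in1+(Y-1)q\Lambda[[q]]$ with the following property. For $k\ge1$ and $\zeta^{p^s}=1$, the specialisation $\EE(\zeta\gamma^k)$ is a modular form of weight $k$ on $\Gamma_1(\pp p^s)$. On it $[\gamma]$ acts by $\zeta\gamma^k$, and the roots of unity of $\Z_p^\times$ act trivially. In particular $E_1=\EE(\gamma)$ has weight one, satisfies $E_1\equiv1\pmod\pp$, and its character generates the dual of $(\Z/\pp\Z)^\times$.

The next lemma is a version, with control of weights, of Katz' description of divided congruences by Artin--Schreier generators \cite{Kat75a}.

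\begin{lemma}\label{basis}
Fix $s\ge0$. There are series $\epsilon_0=1,\epsilon_1,\epsilon_2,\ldots\in\Z_p[[q]]$ such that $\epsilon_i$ is a sum of modular forms of level $\pp p^s$ and weights $\le i$, such that $([\gamma_s]-1)\epsilon_i\equiv\epsilon_{i-1}\pmod p$ for $i\ge1$, and such that
\[
D_w(M_s)=\bigoplus_{i=0}^{w-1}\epsilon_iS_{w-i}(M_s).
\]
For $s=0$ one has $\EE=\sum_i\epsilon_i\prod_{0\le k<i}(Y-\gamma^k)$.
\end{lemma}

\begin{proof}
Let $P_i=(Y-1)\prod_{k=1}^i(Y^{p^s}-\gamma_s^k)$ and let $\EE_i$ be the remainder of $\EE$ modulo $P_i$. Define $\epsilon_i$ to be the coefficient of $(Y-1)^{ip^s}$ in $\EE_i$. Lagrange interpolation at the roots of $P_i$ shows that the coefficients of $\EE_i$ are sums of forms of the stated kind, and that $[\gamma]\EE_i\equiv Y\EE_i\pmod{P_i}$.

Modulo $p$ we have $P_i\equiv(Y-1)^{1+ip^s}$. Hence $\EE_i$ is a truncation of $\EE$ mod $p$, and $[\gamma]-1$ sends each coefficient to the preceding one. Since $\partial=[\gamma_s]-1$ equals $([\gamma]-1)^{p^s}$ mod $p$, the congruence follows.

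The ring automorphism $[\gamma_s]$ is trivial on each $S_k(M_s)/p$. So, modulo $p$, applying $\partial^j$ to $\sum_{i\le j}\epsilon_ih_i$ gives $h_j$. The map $\bigoplus_iS_{w-i}(M_s)\to D_w(M_s)$, $(h_i)\mapsto\sum\epsilon_ih_i$, is thus injective mod $p$. The two ranks agree, so it is an isomorphism. The last assertion is Newton's interpolation formula.
\end{proof}

\begin{corollary}\label{invariants}
For any $\Z_p$-module $R$, the kernel of $[\gamma_s]-\gamma_s^w$ on $D_w(M_s,R)$ is $S_w(M_s,R)$.
\end{corollary}

\begin{proof}
The operator induces a map $D_w(M_s)/S_w(M_s)\to D_w(M_s)$ of finite free modules. By Lemma \ref{basis} it is injective mod $p$, hence split injective.
\end{proof}

\section{Removing $p$ from the level}\label{level}

That powers of $p$ can be removed from the level of a divided congruence is due to Katz and Hida; see \cite{CKW13}. We need a bound for the resulting weight.

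Identify $\mathbb C$ with $\overline\Q_p$. For a modular form or function $h$, let $v(h)$ be the least valuation of a coefficient of its expansion at $\infty$. This is a valuation. Fix $s\ge2$. For $\sigma\in\SL_2(\Z)$ with lower left entry $c$, put $j=j(\sigma)=\min(v_p(c),s)$. For $j\le i\le s$ there is an integer $b$ with
\begin{equation}\label{delta}
\Delta(p^iz)|\sigma=p^{-12(i-j)}\Delta\bigl((p^jz+b)/p^{i-j}\bigr).
\end{equation}

\begin{lemma}\label{cusps}
If $h$ is a modular form of weight $k$ on $\Gamma_1(N_0p^s)$ with $v(h)\ge0$, then $v(h|\sigma)\ge-2k(s-j(\sigma))$.
\end{lemma}

\begin{proof}
For $\sigma\in\Gamma_0(p^s)$ one has $v(h|\sigma)=v(h)$ by \cite[VII.3.12]{DR73}. So the elementary symmetric functions of the $\Gamma_0(p^s)$-translates of $h$ have integral expansions, and it suffices to treat these. We may thus assume that $h$ is on $\Gamma_0(p^s)$ and that $j<s$.

Let $\Phi=\Delta(p^sz)^p/\Delta(p^{s-1}z)$, of weight $12(p-1)$. By \eqref{delta}, its only zero on $X_0(p^s)$ is $\infty$, and
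\[
0\ge v(\Phi|\sigma)=-12(p-1)(s-j)-12\ge-24(p-1)(s-j).
\]
The functions $t=\Delta^{p-1}/\Phi$ and $\phi=h^{12(p-1)}/\Phi^k$ have poles only at $\infty$ and have integral expansions there. We have $t\in q^{-d}(1+q\Z[[q]])$, where $d=p^{s+1}-p^{s-1}-p+1$ is prime to $p$. Hence $\tau=t^{-1/d}$ lies in $q+q^2\Z_p[[q]]$, and $\phi$ is an integral Laurent series $\phi(\tau)$.

The characteristic polynomial of $\phi$ over $\overline\Q_p(t)$ is $\prod_{\zeta^d=1}(Z-\phi(\zeta\tau))$. Its coefficients are polynomials in $t=\tau^{-d}$ and are integral as series in $\tau$, so they lie in $\overline\Z_p[t]$. As $v(t|\sigma)\ge0$, we get $v(\phi|\sigma)\ge0$, which gives the inequality.
\end{proof}

\begin{lemma}\label{trace}
Let $N_0\mid N'\mid N_0p^s$ and $m\ge1$. Let $h\in\Z_p[[q]]$ be a modular form of weight $k$ on $\Gamma_1(N')\cap\Gamma_0(p^s)$ which vanishes at the cusps with denominator divisible by $p^s$. Then $h$ is congruent mod $p^m$ to
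\begin{enumerate}
\item[(a)] an element of $D_w(N')$, where $w=24(k+m)p^s$;
\item[(b)] an element of $S_{k'}(N')$, where $2\le k'\le24(k+p^m)p^s$ and $k'$ depends only on $p,k,m,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $G=\Delta(z)^{p^s}/\Delta(p^sz)$ has weight $12(p^s-1)$ and satisfies $G\equiv1\pmod p$. If $j(\sigma)<s$, then by \eqref{delta} the form $G|\sigma$ vanishes at $\infty$ and $v(G|\sigma)=12(s-j)$.

Let $a\ge k+m$. Then $hG^a$ is a cusp form, and Lemma \ref{cusps} gives $v(hG^a|\sigma)\ge m$ for $\sigma\notin\Gamma_0(p^s)$. So $hG^a$ is congruent mod $p^m$ to its trace to $\Gamma_1(N')$. For (a), take $a=k+m$ and use
\[
1\equiv G^a\sum_{i<m}\binom{-a}{i}(G-1)^i\pmod{p^m}.
\]
For (b), take the least multiple $a\ge k+m$ of $p^m$, so that $G^a\equiv1\pmod{p^m}$.
\end{proof}

\begin{proposition}\label{strip}
There is an integer $C$, depending only on $p$, such that for all $w,m\ge1$ and $s\ge0$:
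\begin{enumerate}
\item[(a)] $D_w(M_0)\subset D_{C(w+m)}(N_0)+p^m\Z_p[[q]]$;
\item[(b)] $D_w(N_0p^s)\subset D_{Cwmp^s}(N_0)+p^m\Z_p[[q]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f\in D_w(M_0)$. The projector onto weight $k$ is the product of the operators $([\gamma]-\gamma^i)/(\gamma^k-\gamma^i)$ over $1\le i\le w$, $i\ne k$. Its denominator has valuation at most $3(w-1)$. Hence $p^{3w}f$ is a sum of forms $h\in S_k(M_0)$, $k\le w$, each having a character under $(\Z/\pp\Z)^\times$.

Let $t$ be the order of this group. Choose $0\le a<t$ so that $hE_1^a$ has trivial character at $p$, and write
\[
h=hE_1^a\sum_{i\ge0}\binom{-a/t}{i}(E_1^t-1)^i.
\]
The $i$-th binomial coefficient lies in $p^{-2i}\Z_p$ and the $i$-th term lies in $p^i\Z_p[[q]]$. (For $p=2$, use $4^i\binom{-1/2}i\in\Z$ and $E_1^2\equiv1\bmod8$.) Truncate at $m'=m+3w$. We find that $f$ is congruent mod $p^m$ to $p^{-3w-2m'}$ times a sum of integral cusp forms on $\Gamma_1(N_0)\cap\Gamma_0(p^2)$ of weights $O(w+m)$. Apply Lemma \ref{trace}(a) to these forms modulo $p^{m+3w+2m'}$.

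(b) We may assume $s\ge1$ and $f\in D_w(M_s)$. Put $Q(Y)=\prod_{k=1}^w(Y^{p^s}-\gamma_s^k)$, so that $Q([\gamma])f=0$. The ring $\Lambda_Q=\Lambda/Q$ has basis $1,Y,\ldots,Y^{wp^s-1}$ over $\Z_p$. In $\Lambda_Q[[q]]$ consider
\[
F=\frac{Q(Y)-Q([\gamma])}{Y-[\gamma]}\,f,\qquad\EE'=\EE(\gamma^{w+1}Y^{-1}).
\]
The last coordinate of $F$ is $f$, and $[\gamma]F=YF$. At a root $\zeta\gamma^k$ of $Q$, the series $F$ therefore specialises to a cusp form of weight $k$ with $\langle\gamma\rangle_p=\zeta$. The series $\EE'$ specialises to a form of weight $w+1-k$ with $\langle\gamma\rangle_p=\zeta^{-1}$. Since $Q$ has simple roots, the coordinates of $F\EE'$ are integral cusp forms of weight $w+1$ on $\Gamma_1(M_0)\cap\Gamma_0(\pp p^s)$. By Lemma \ref{trace}(a), they lie in $D_{O((w+m)p^s)}(M_0)$ modulo $p^m$.

Now use the expansion of $\EE$ from the case $s=0$ of Lemma \ref{basis}, where the multiplier of $\epsilon_i$ lies in $(p,Y-1)^i$. Modulo $(p,Y-1)^b$, the inverse $\EE^{-1}=\sum_j(1-\EE)^j$ is a $\Lambda$-linear combination of products $\epsilon_{i_1}\cdots\epsilon_{i_j}$ with $i_1+\dots+i_j<b$. The $(wmp^s)$-th power of the maximal ideal of $\Lambda_Q$ lies in $p^m\Lambda_Q$. So modulo $p^m$ the coordinates of $\EE'^{-1}$ are integral sums of forms of level $\pp$ and weights $<wmp^s$.

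From $F=(F\EE')\EE'^{-1}$ we get $f\in D_{O(wmp^s)}(M_0)$ modulo $p^m$. Apply (a).
\end{proof}

The following is a quantitative form of the criteria for weakness in \cite[\S6]{Rus17} and \cite[\S4]{Rus}, which go back to Katz.

\begin{proposition}\label{single}
Let $R$ be a finite $\Z/p^n\Z$-module. Let $f\in D_w(M_0,R)$ satisfy $[x]f=x^kf$ for some $k\in\Z$ and all $x\in\Z_p^\times$. Then $f\in S_{k'}(N_0,R)$ for some $2\le k'\le C(w+p^n)$, where $C$ depends only on $p$.
\end{proposition}

\begin{proof}
If $p=2$ and $N_0=1$ we may assume that $k$ is even. Indeed $[-1]$ is then trivial, so for odd $k$ we have $2f=0$ and any exponent will do. Changing $k$ by a multiple of $(p-1)p^n$, we may assume $w\le k<w+p^{n+1}$. Then $f\in S_k(M_0,R)$ by Corollary \ref{invariants}.

Lift the component of $f$ in each cyclic summand $\Z/p^m\Z$ of $R$ to a form $h\in S_k(M_0)$. It satisfies $\langle x\rangle_ph\equiv h\pmod{p^m}$. By Lemma \ref{trace}(b), used modulo $p^n$, it suffices to replace $h$ by a congruent form with trivial character at $p$, in a weight $k+O(p^n)$ independent of the summand. For odd $p$, average over $(\Z/p\Z)^\times$.

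For $p=2$, put $h^\pm=(h\pm\langle-1\rangle_2h)/2$. Then $h^-\equiv0\pmod{2^{m-1}}$, and $h^-=0$ if $N_0=1$. If $N_0>1$, the cube of the Hasse invariant lifts to a form $H\equiv1\pmod2$ of weight $3$ on $\Gamma_1(N_0)$. This follows from base change for $N_0\ge5$; for $N_0=3$ take the cube of the theta series of $x^2+xy+y^2$. The form $h^+E_1^{3\cdot2^n}+h^-HE_1^{3\cdot2^n-3}$ is then as required.
\end{proof}

\section{Hecke algebras of divided congruences}\label{hecke}

For $p\mid M$, let $\T_w(M)$ be the $\Z_p$-algebra generated by $U$ and the $T_\ell$, $S_\ell$ acting on $D_w(M)$. The pairing $(t,f)\mapsto a_1(tf)$ between $\T_w(M)$ and $D_w(M)$ is perfect (\cite{Hid86}; see also \cite[\S3]{Rus17}). Put
\[
\T=\varprojlim_{w,M}\T_w(M),\qquad\DD=D\otimes\Q_p/\Z_p,\qquad\DD_w(M)=D_w(M,\Q_p/\Z_p).
\]
Then $\T$ is the Pontryagin dual of $\DD$, and $\DD=\bigcup_w\DD_w(N_0)$ by Proposition \ref{strip}. Thus dc-weak eigenforms $f$ of level $N$ over $R$ correspond to continuous homomorphisms $\varphi_f:\T\to R$. For $p\mid M$, we have $f\in D_w(M,R)$ exactly when $\varphi_f$ factors through $\T_w(M)$.

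Let $\T^{sh}\subset\T$ be the closed subalgebra generated by the $T_\ell$ and $S_\ell$ with $\ell\nmid N_0p$. It contains every $[x]$, since $[\ell]=\ell^2S_\ell$ for $\ell\equiv1\pmod{N_0}$. We use the following result of \cite[\S2]{Eme11}, whose second half rests on \cite{GM98}:
\begin{equation}\label{emerton}
\parbox{0.85\textwidth}{$\T^{sh}$ is a finite product of complete Noetherian local rings, each of Krull dimension at least $4$.}
\end{equation}
The algebra in \cite{Eme11} also takes Eisenstein series into account. They contribute a quotient of dimension $2$, so the statement passes to cusp forms.

Write a superscript $0$ for the kernel of $U$. The operator $1-VU$ is a projector onto this kernel, so $\DD^0=D^0\otimes\Q_p/\Z_p$. The Pontryagin dual of $\DD^0$ is
\[
A=\T/U\T.
\]
Let $\fr$ be the Jacobson radical of $A$. Fix a prime $\ell_0\nmid N_0p$ and put $\eta=T_{\ell_0}^2-(\ell_0+1)^2S_{\ell_0}$.

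\begin{lemma}\label{algebra}
The ring $A$ is a finite faithful $\T^{sh}$-module, hence Noetherian and semilocal. The sequence $p,[\gamma]-1$ is regular on $A$, and $\eta$ is not a zero divisor in $A$.
\end{lemma}

\begin{proof}
If $t\in\T^{sh}$ kills $D^0$, then $(1-VU)U^itf=0$ for all $f\in D$ and $i\ge0$, so $t=0$.

Let $\ell\mid N_0$ and let $\phi$ be a Frobenius lift at $\ell$. By the Chebotarev density theorem, the traces and determinants of $\phi$ in the Galois representations of eigenforms define elements $a,b\in\T^{sh}$. By newform theory and local-global compatibility \cite{Car86,DS74}, the operator $T_\ell$ is a root of $Z^{v_\ell(N_0)}(Z^2-aZ+b)$. Thus $A$ is finite over $\T^{sh}$.

By duality, the remaining claims say that $p$ and $\eta$ are surjective on $\DD^0$ and that $[\gamma]-1$ is surjective on $\DD^0[p]$. For $p$ this is clear. For $[\gamma]-1$, use Lemma \ref{basis} with $s=0$ and apply $1-VU$. Finally, Deligne's bound $|a_\ell|^2\le4\ell^{k-1}<(\ell+1)^2\ell^{k-2}$ shows that $\eta$ is invertible on every $D^0_w(M)[1/p]$.
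\end{proof}

Eigenforms with $a_p$ a unit are governed by Hida theory.

\begin{proposition}\label{ordinary}
There is a constant $C=C(N_0,p)$ with the following property. If $f$ is a dc-weak eigenform with $a_p(f)$ a unit, and $\varphi_f$ kills $(p,[\gamma]-1)^L$, then $\omega(f)\le CL$.
\end{proposition}

\begin{proof}
The ranks of the ordinary parts $S_k(M_0)^{ord}$ are bounded (\cite[\S7.2]{Hid93}, \cite{Wil88}). The spaces $S_k(M_0)^{ord}/p$ increase with $k$, by multiplication by $E_1$. So they are constant, of dimension $d$ say, for $k\ge k_0$.

By Corollary \ref{invariants}, $\T^{ord}/(p,[\gamma]-1)$ has dimension $d$. By Nakayama's lemma, the quotient of $\T^{ord}$ by $\prod_{k_0\le k<k_0+L}([\gamma]-\gamma^k)$ is generated by $dL$ elements over $\Z_p$. It surjects onto the Hecke algebra of $\bigoplus_{k_0\le k<k_0+L}S_k(M_0)^{ord}$, which is free of rank $dL$. So the two coincide, and $\varphi_f$ factors through $\T_{k_0+L}(M_0)$. Apply Proposition \ref{strip}(a) with $m=L$.
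\end{proof}

\section{Quaternionic forms and the kernel of $U$}\label{quat}

In this section we prove the following.

\begin{theorem}\label{levelbound}
There are constants $c=c(N_0,p)$ and $C_n=C_n(N_0,p)$ such that, for all $L,n\ge1$:
\begin{enumerate}
\item[(a)] $\DD^0[\fr^L]\subset\DD_3(N_0p^{L+c})$;
\item[(b)] $\DD^0[\fr^L+p^nA]\subset\DD_3(N_0p^s)$ for some $s$ with $p^s\le C_nL^2$.
\end{enumerate}
\end{theorem}

Let $B$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. Let $\GG_0$ be the $p$-divisible group of a supersingular elliptic curve over $\overline\F_p$, so that $\operatorname{End}\GG_0$ is the maximal order $\OO_B$ of $B_p$. Let $X$ be the set of isomorphism classes of triples $x=(E,\iota,\alpha)$, with $E/\overline\F_p$ supersingular, $\iota:\mu_{N_0}\hookrightarrow E$ and $\alpha:\GG_0\cong E[p^\infty]$. As in \cite{Ser96,How}, $X$ is the profinite set $B^\times\backslash(B\otimes\mathbb A_f)^\times/K^p$, where $K^p$ is the group of tame level $\Gamma_1(N_0)$.

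The group $\OO_B^\times$ acts on $X$ on the right, with finitely many orbits and finite stabilisers. Put $K_h=1+p^h\OO_B$ for $h\ge2$, and $K=K_2$. As $K$ is torsion-free, $X$ is a finite disjoint union of copies of $K$. The module $\MM$ of $\Z_p$-valued measures on $X$ is therefore finite free over $\Lambda_K=\Z_p[[K]]$. Let $\fn$ be the maximal ideal of $\Lambda_K$.

For a prime-to-$p$ isogeny $\psi$ from $E$ with $\psi\iota$ injective, put $\psi x=(\psi E,\psi\iota,\psi\alpha)$. Let $\HH$ be the polynomial ring over $\Z_p$ in the symbols $T_\ell$ and $S_\ell$ of \eqref{katz}. It acts on functions on $X$ by
\[
T_\ell\phi(x)=\sum_{\deg\psi=\ell}\phi(\psi x),\qquad S_\ell\phi(E,\iota,\alpha)=\phi(E,\ell\iota,\ell\alpha),
\]
and by transposition it acts $\Lambda_K$-linearly on $\MM$. Comparing Weil pairings through $\alpha$ gives a continuous function $\nr:X\to\Z_p^\times$ with $\nr(\psi x)=\deg(\psi)\nr(x)$.

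\begin{lemma}\label{surj}
For some $d$ there is a continuous $\HH$-linear surjection $\lambda:\MM^d\to A$.
\end{lemma}

\begin{proof}
Let $W=W(\overline\F_p)$, and let $\GG$ be the universal deformation of $\GG_0$ over $W[[u]]$. Fix a basis $\xi$ of its invariant differentials. By Serre--Tate theory, each $x\in X$ lifts to $(E_x,\iota_x)$ over $W[[u]]$ with an isomorphism $\alpha_x:\GG\cong E_x[p^\infty]$, compatibly with prime-to-$p$ isogenies.

Let $\Omega_0$ be the $p$-adic completion of $W((u))$, and let $\Omega$ be the completion of its maximal unramified extension. Over $\Omega$ the group $\GG$ is ordinary. Choose an isomorphism $\varphi$ of its formal part with $\widehat{\mathbb G}_m$. It pulls the canonical differential back to $b\xi$ for some $b\in\Omega^\times$. For $f=\sum f_k\in D_w(N_0)$ put
\[
f(x)=f(E_x,\iota_x,\varphi\alpha_x^{-1})=\sum_kb^{-k}f_k(E_x,\iota_x,\xi)\in\Omega.
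\]
If $f\not\equiv0\pmod p$, then $f(x)$ is a unit. Indeed, $j(E_x)$ mod $p$ is transcendental, and the domain $\VV/p$ is integral over the ordinary $j$-line, so the evaluation map $\VV/p\to\Omega/p$ is injective.

Consider composites $\theta:\Omega\to\Omega_0\to W\to\Z_p$, where the first map is $\Omega_0$-linear, the second takes the coefficient of $u^0$, and the third is a $\Z_p$-linear retraction. Any unit of $\Omega$ is sent to $1$ by some such $\theta$. For each $z\in\Omega$, the map $y\mapsto\theta(zy)$ is $(p,u)$-adically continuous on $W[[u]]$. Also, after multiplication by a fixed power of $p$, each function $x\mapsto f_k(E_x,\iota_x,\xi)$ is continuous with values in $W[[u]]$. This holds because $\OO_B^\times$ acts continuously on $W[[u]]$ and on the invariant differentials of $\GG$ \cite{GH94}.

Hence $x\mapsto\nr(x)^{-1}\theta(f(x))$ is a continuous $\Z_p$-valued function on $X$. By \eqref{katz} it depends $\HH$-linearly on $f$. Tensoring with $\Q_p/\Z_p$, each $\theta$ gives an $\HH$-linear map $\DD^0\to C(X,\Q_p/\Z_p)$. We have seen that no nonzero element of $\DD^0[p]$ is killed by all these maps.

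As $\DD^0[\fr]$ is finite, finitely many of them give a map $\DD^0\to C(X,\Q_p/\Z_p)^d$ which is injective on $\DD^0[\fr]$. Its kernel is an $A$-submodule, since $\HH$ has dense image in $A$. Every nonzero $A$-submodule meets $\DD^0[\fr]$, so the map is injective. Its Pontryagin dual is $\lambda$.
\end{proof}

Let $\cA_h$ be the finite-dimensional space of functions $\phi:X\to\Q_p$ such that, for every $x$, the function $g\mapsto\phi(xg)$ on $K_h$ is the restriction of an affine function on the $\Q_p$-vector space $B_p$. Using affine rather than constant functions doubles the precision in Lemma \ref{approx}, and this is what gives the optimal exponent. Let $J_h\subset A$ be the annihilator of $D_3^0(N_0p^{2h+2})$.

\begin{lemma}\label{JL}
If $t\in\HH$ maps into $J_h$, then $\eta t$ kills $\cA_h$.
\end{lemma}

\begin{proof}
Over $\overline\Q_p$, the space $\cA_h$ is a direct sum of spaces of automorphic forms on $B^\times$ of level $K_hK^p$, with coefficients in the trivial or the two-dimensional representation. As an $\HH$-module it is a direct sum of spaces $(\Pi^{p,\infty})^{K^p}$, where $\Pi$ is automorphic and $\Pi_p$ is trivial on $K_h$.

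If $\Pi$ is one-dimensional, then $T_{\ell_0}=(\ell_0+1)\chi(\ell_0)$ and $S_{\ell_0}=\chi(\ell_0)^2$ for some character $\chi$. So $\eta$ acts as zero.

Otherwise, the Jacquet--Langlands correspondence \cite{JL70} gives a cuspidal representation of $\mathrm{GL}_2$ of weight $k\in\{2,3\}$ with the same components away from $p$ and $\infty$. No twist by a power of the norm intervenes, because on both sides $S_\ell$ is $\ell^{k-2}$ times an operator of finite order. Since $K_h$ is the $2h$-th congruence subgroup of $\OO_B^\times$, the conductor exponent at $p$ lies between $1$ and $2h+1$. Taking the new vector at $p$ embeds our $\HH$-module in $S_k(N_0p^{2h+1},\overline\Q_p)$, with $U$ acting by a scalar. The operator $1-VU$ then embeds it in $D_3^0(N_0p^{2h+2})\otimes\overline\Q_p$, which is killed by $t$.
\end{proof}

\begin{lemma}\label{approx}
Let $c,L,n\ge1$, and let $\mu\in\MM$ vanish on $\cA_h$.
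\begin{enumerate}
\item[(a)] There is $c_1=c_1(c,p)$ such that $\mu\in\sum_{i=0}^Lp^{L-i}\MM\fn^{ci}$ if $2h\ge L+c_1$.
\item[(b)] If $p^{h-2-n}\ge cL$, then $\mu\in p^n\MM+\MM\fn^{cL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work on one copy of $K$. Let $\beta_1,\dots,\beta_4$ be a $\Z_p$-basis of $\OO_B$ and put $g_j=1+p^2\beta_j$. There are two systems of coordinates $x,y\in\Z_p^4$ on $K$, related by
\[
g_1^{x_1}\cdots g_4^{x_4}=1+p^2\textstyle\sum_jy_j\beta_j.
\]
By the binomial expansion, $y$ is a restricted power series in $x$ over $\Z_p$, congruent to $x$ mod $p$. Hence $x$ is such a series in $y$. Mahler's expansion gives
\[
\mu=\sum_{m\in\Z_{\ge0}^4}\mu_m\,(g_1-1)^{m_1}\cdots(g_4-1)^{m_4},\qquad\mu_m=\int\prod_j\binom{x_j}{m_j}\,d\mu .
\]

We claim that $v_p(\mu_m)\ge2(h-2-a)$ whenever $|m|=\sum m_j<p^a$. We may assume $a<h-2$. A coset of $K_h$ is a ball $y_0+p^{h-2}\Z_p^4$. Let $x_0=x(y_0)$. On this ball, $z=(x-x_0)/p^a$ is divisible by $p^{h-2-a}$ and is affine in $y$ modulo $p^{2h-4-a}$. For $0<b<p^a$ we have
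\[
\binom{p^aZ}{b}=\frac{p^aZ}{b}\prod_{0<i<b}\Bigl(\frac{p^aZ}{i}-1\Bigr)\in\Z_p[Z].
\]
By Vandermonde's identity, the integrand is thus a polynomial in $z$ over $\Z_p$. So it is affine in $y$ modulo $p^{2(h-2-a)}$ on each coset, and the claim follows.

Part (b) is the claim with $a=h-2-n$. For (a), put $i=\lfloor|m|/c\rfloor$ and let $a$ be least with $|m|<p^a$. The quantity $4+2a-i$ has an upper bound $c_1$ independent of $m$. If $2h\ge L+c_1$, then $v_p(\mu_m)\ge L-i$, while the corresponding monomial lies in $\fn^{ci}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levelbound}]
Let $\widehat\HH$ be the closure of the image of $\HH$ in the compact ring $A\times\operatorname{End}_{\Lambda_K}(\MM)$. It surjects onto $A$, and $\lambda$ is $\widehat\HH$-linear. Lemma \ref{JL} holds for $t\in\widehat\HH$, because $t$ agrees with an element of $\HH$ on the finite-dimensional space $D_3^0(N_0p^{2h+2})[1/p]\oplus\cA_h$.

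The union of the $\cA_h$ is dense in $C(X,\Q_p)$. So the kernel of $\widehat\HH\to A$ kills $P=\eta\MM^d$, and $P$ is an $(A,\Lambda_K)$-bimodule. By Lemmas \ref{algebra} and \ref{surj}, the map $\eta^{-1}\lambda:P\to A$ is a continuous $A$-linear surjection. Let $c$ be the constant given by Lemma \ref{AR} for this map.

Let $t\in J_h$ and $2h\ge L+c_1$. By Lemma \ref{JL}, $tP$ consists of tuples of measures vanishing on $\cA_h$. Apply Lemma \ref{approx}(a) and multiply by $\eta$. Since $p\in\fr$, we get
\[
\eta tP\subset\sum_{i=0}^L\fr^{L-i}P\fn^{ci}.
\]
Lemma \ref{AR} gives $\eta t\in\fr^L$. As $\eta$ is not a zero divisor, the usual Artin--Rees lemma gives $t\in\fr^{L-c_2}$, for $L\ge c_2$ and a constant $c_2$. Thus $J_h\subset\fr^L$ whenever $2h\ge L+c_1+c_2$. By Pontryagin duality $\DD^0[J_h]=D_3^0(N_0p^{2h+2})\otimes\Q_p/\Z_p$, and (a) follows.

For (b), use Artin--Rees to choose $n'\ge n$ such that $\eta t\in p^{n'}A$ implies $t\in p^nA$. Apply Lemma \ref{AR} to $P/p^{n'}\to A/p^{n'}$ and use Lemma \ref{approx}(b). We obtain $\eta J_h\subset\fr^L+p^{n'}A$ once $p^h/L$ exceeds a constant depending on $n$. By Artin--Rees in $A/p^{n'}$, it follows that $\eta J_h\subset\eta\fr^{L-c_3}+p^{n'}A$ for $L\ge c_3$ and a constant $c_3$. Hence $J_h\subset\fr^{L-c_3}+p^nA$. Replace $L$ by $L+c_3$ and dualise.
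\end{proof}

\section{Weight and nilpotence filtrations}\label{upper}

Following \cite{Rus17}, the nilpotence filtration $\nu(f)$ of a dc-weak eigenform is the least $L$ such that the $L$-th power of the maximal ideal of $\varphi_f(\T)$ vanishes.

\begin{theorem}\label{compare}
There is $C=C(N_0,p)$ such that every dc-weak eigenform $f$ of level $N$, over any finite local $\Z_p$-algebra $R$, satisfies $\omega(f)\le Cp^{\nu(f)}$. If $f$ is weak, then $f\in S_k(N,R)$ for some $k\le Cp^{\nu(f)}$.
\end{theorem}

\begin{proof}
We first show that, for a constant $C'$,
\begin{equation}\label{Vbound}
V^j\DD^0[\fr^t]\subset\DD_{C'p^{t+j}}(N_0)\qquad(t\ge1,\ j\ge0).
\end{equation}
Let $z\in\DD^0[\fr^t]$. The groups $Y_i=\DD_3(N_0p^{i+c})$ of Theorem \ref{levelbound}(a) are divisible and increase with $i$. Since $p\in\fr$, we have $p^{t-i}z\in Y_i$ for $1\le i\le t$.

Suppose that $z_1\in Y_1,\dots,z_{i-1}\in Y_{i-1}$ have been chosen so that $z'=z-z_1-\dots-z_{i-1}$ is killed by $p^{t-i+1}$. Then $p^{t-i}z'\in Y_i$, so we can choose $z_i\in Y_i$ with $p^{t-i}z_i=p^{t-i}z'$. In this way we get
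\[
z=z_1+\dots+z_t,\qquad z_i\in Y_i,\qquad p^{t-i+1}z_i=0.
\]
Now $V^jz_i\in\DD_3(N_0p^{i+j+c})$. By Proposition \ref{strip}(b), it occurs in level $N_0$ in weights $O((t-i+1)p^{i+j})$. As $t-i+1\le p^{t-i}$, this proves \eqref{Vbound}.

Put $L=\nu(f)$. We may assume $R=\varphi_f(\T)$, so $\fm_R^L=0$. If $a=a_p(f)$ is a unit, Proposition \ref{ordinary} bounds $\omega(f)$. Otherwise let $g=(1-VU)f=f-aVf$. This is an eigenform killed by $U$, and
\[
f=\sum_{j<L}V^j(a^jg).
\]
For each additive character $\chi:R\to\Q_p/\Z_p$ we have $\chi(a^jg)\in\DD^0[\fr^{L-j}]$. By \eqref{Vbound}, $\chi(f)\in\DD_{C'p^L}(N_0)$ for all $\chi$. Hence $\omega(f)\le C'p^L$.

Finally, let $f\in S_k(N,R)$, and note that $p^LR=0$. If $N=M_s$ for some $s$, choose $k'\equiv k\pmod{p^L}$ with $\omega(f)\le k'<\omega(f)+p^L$. Then $f\in S_{k'}(N,R)$ by Corollary \ref{invariants}. Otherwise $N=N_0$, or $p=2$ and $N=2N_0$. In these cases $[x]f=x^kf$ for all $x\in\Z_p^\times$, and Proposition \ref{single} applies.
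\end{proof}

An eigenform over $\OO/\pi^L$ has $\nu(f)\le L$, so this proves Theorem \ref{main}(a).

\section{Weak eigenforms of large filtration}\label{lower}

Fix $s$ with $N\mid M_s$, and put $\kappa=[\SL_2(\Z):\Gamma_1(M_s)]/12$. By Sturm's theorem \cite{Stu87}, a nonzero element of $S_w(M_s,\overline\F_p)$ vanishes to order at most $\kappa w$ at $q=0$.

\begin{proposition}\label{large}
Let $g=q+\cdots\in\OO[[q]]$ be a modular form of weight $k$ on $\Gamma_1(N_0)\cap\Gamma_0(p^2)$ which vanishes at the cusps with denominator divisible by $p^2$. Suppose that $g$ is an eigenvector for all $T_\ell$, $S_\ell$ and that $Ug=0$. Then for every $L\ge1$ there is a uniformiser $a$ of $\OO$ such that
\[
f_a=\sum_{i\ge0}a^iV^ig\bmod\pi^L
\]
is a weak eigenform of level $N_0$, hence of level $N$, with $\omega(f_a)\ge cp^L$ in level $N$. The constant $c>0$ depends only on $N$, $p$ and $k$.
\end{proposition}

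\begin{proof}
For every $a\in\pi\OO$ we have $Uf_a=af_a$, and $f_a$ is an eigenvector for the $T_\ell$ and $S_\ell$. It is weak of level $N_0$, by Lemma \ref{trace}(b) applied to $\sum_{i<L}a^iV^ig$. By Lemma \ref{trace}(a), there is $C_1=C_1(p,k)$ with
\begin{equation}\label{Vg}
V^ig\in D_{C_1mp^i}(N_0,\OO)+p^m\OO[[q]]\qquad(i\ge0,\ m\ge1).
\end{equation}
The terms of $f_a$ may cancel, so we take a divided difference in $a$ to isolate one of them.

Choose $d\ge1$ so large that $\delta=d(d+1)$ satisfies $p^d>\kappa C_1(\delta+1)$. Since $\omega\ge1$, we may assume $J=L-1-\delta\ge0$. For $0\le j\le d$ put
\[
a_j=\pi+\pi^{j+2},\qquad b_j=\frac{\pi^\delta(a_j/\pi)^{-J}}{\prod_{i\ne j}(a_j-a_i)}.
\]
Each of the $d$ factors in the denominator divides $\pi^{d+1}$, so $b_j\in\OO$. We have
\[
\sum_jb_jf_{a_j}=\sum_ic_iV^ig,\qquad c_i=\sum_jb_ja_j^i\in\pi^i\OO.
\]
For $i\ge J$, the number $c_i/\pi^{L-1}$ is the $d$-th divided difference of $Z^{i-J}$ at $a_0,\dots,a_d$. It is $0$ for $i<J+d$, it is $1$ for $i=J+d$, and it is divisible by $\pi$ for $i>J+d$. Therefore
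\[
\sum_jb_jf_{a_j}=\sum_{i<J}c_iV^ig+\pi^{L-1}V^{J+d}g\quad\text{in }(\OO/\pi^L)[[q]].
\]

For $i<J$, the term $c_iV^ig$ depends only on $V^ig$ mod $p^{L-i}$. By \eqref{Vg} it occurs in weights at most $C_1(L-i)p^i\le C_1(\delta+1)p^J$. Let $w$ be the largest of this last number and the $\omega(f_{a_j})$. Then the reduction $V^{J+d}\bar g$ lies in $D_w(M_s,\OO/\pi)$.

This reduction is fixed by $[\gamma_s]$, so it lies in $S_w(M_s,\OO/\pi)$ by Corollary \ref{invariants}. It vanishes to order exactly $p^{J+d}$. By Sturm's theorem,
\[
w\ge p^{J+d}/\kappa>C_1(\delta+1)p^J.
\]
Hence some $\omega(f_{a_j})$ is at least $p^{J+d}/\kappa=p^{L-1-d^2}/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The form
\[
g_1=\sum_{p\nmid m}\sigma_3(m)q^m=\tfrac1{240}(1-V)(1-p^3V)E_4
\]
is on $\Gamma_0(p^2)$ and vanishes at $\infty$. Let $g=\sum_{d\mid N_0}\mu(d)g_1(q^d)$, where $\mu$ is the M\"obius function. It has integer coefficients and vanishes at the cusps with denominator divisible by $p^2$. It is an eigenform with $U=0$, with $T_\ell=\ell^3$ for $\ell\mid N_0$, and with $T_\ell=1+\ell^3$ for $\ell\nmid N_0p$. Proposition \ref{large} applies to $g$ over every $\OO$.
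\end{proof}

\begin{proof}[Proof of Theorem \ref{residual}]
Suppose $a_p(\bar f)=0$. Every continuous character $\Z_p^\times\to\overline\F_p^\times$ is a power of reduction mod $p$. So by Proposition \ref{single}, $\bar f\in S_k(N_0,\overline\F_p)$ for some $k\ge2$. By the Deligne--Serre lemma \cite{DS74}, it lifts to an eigenform $h$ of level $N_0$ over some $\OO_0$. Apply Proposition \ref{large} to $g=\sum_{p\nmid m}a_m(h)q^m$, with $\OO\supset\OO_0$ and $L=e(n-1)+1$, and let $e\to\infty$.

Suppose $a_p(\bar f)\ne0$, and let $f$ be a weak lift mod $p^n$. The eigenvalue of $[\gamma_s]$ on $f$ is a power of $\gamma_s$. So the eigenvalue of $([\gamma]-1)^{p^s}$ is divisible by $p$, and $\varphi_f$ kills $(p,[\gamma]-1)^{np^s}$. Proposition \ref{ordinary} gives $\omega(f)\le Cnp^s$.
\end{proof}

\section{What happens away from $p$?}\label{gal}

We keep $s$ and $\kappa$ from Section \ref{lower}.

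\begin{proof}[Proof of Theorem \ref{galois}]
(a) The form $f$ is killed by $U$, by $p^n$ and by $\fr^L$, where $L=e(n-1)+1$. Apply Theorem \ref{levelbound}(b) and then Proposition \ref{strip}(b) to $\chi(f)$, for each additive character $\chi$ of the coefficient ring.

(b) Let $\fm$ be the maximal ideal of $\T^{sh}$ attached to $\bar\rho$; there are only finitely many such ideals. By \eqref{emerton} and Lemma \ref{algebra}, some local factor $A'$ of $A$ above $\fm$ has dimension $d\ge4$, and $A'/(p,[\gamma]-1)$ has dimension $d-2$. Since $A'$ is finite over $\T^{sh}$, we can choose $x_1,\dots,x_{d-2}\in\fm$ which complete $p,[\gamma]-1$ to a system of parameters of $A'$.

Let $A''$ be a quotient domain of $A'$ of dimension $d$. It has characteristic $0$. So there is an integer $k$ such that $[x]$ maps to $x^k$ in $A''$ for every root of unity $x\in\Z_p^\times$. The map
\[
\Z_p[[X_0,\dots,X_{d-2}]]\to A'',\qquad X_0\mapsto[\gamma]-\gamma^k,\quad X_i\mapsto x_i\ \ (i\ge1),
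\]
is finite and injective. Say that $A''$ is generated by $b$ elements over its source.

For $e\ge b$ put $e'=\lfloor e/b\rfloor$. Choose $\varpi$ with $\varpi^{e'}=p$, and a root of unity $u$ of order prime to $p$ and of degree $e'$ over $\Q_p$. Send
\[
X_1\mapsto\varpi,\qquad X_2\mapsto u\varpi,\qquad X_i\mapsto0\quad(i\ne1,2).
\]
By lying over, this extends to a map $A''\to\OO$, where $\OO$ has degree at most $b$ over $\Z_p[u,\varpi]$. In particular $\OO$ has ramification index at most $e$. Reducing mod $p^n$ gives a dc-weak eigenform $f$ with $a_p(f)=0$ and $[x]f=x^kf$ for all $x\in\Z_p^\times$. It is weak by Proposition \ref{single}. After a Galois conjugation, its residual representation is $\bar\rho$.

Let $f'$ be as in the statement, and put $w=\omega(f')$. The maps $\varphi_{f'}$ and $\varphi_f$ agree on $\T^{sh}$. As $n\ge2$, we may reduce $\varphi_{f'}$ to a map $\T\to\overline\Z_p/p\overline\Z_p$. This map factors through $\T_w(M_s)/(p,[\gamma_s]-1)$. By Corollary \ref{invariants}, that algebra is dual to $S_w(M_s,\F_p)$, so it has dimension at most $\kappa w$.

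The images of the $x_1^ix_2^j$ with $i+j<e'$ are the elements $u^j\varpi^{i+j}$. These are linearly independent over $\F_p$ in $\overline\Z_p/p\overline\Z_p$. Hence $\kappa w\ge e'(e'+1)/2$, which proves (b).
\end{proof}

\appendix
\section{An Artin--Rees lemma}

Let $K=1+p^2\OO_B$, $\Lambda_K$ and $\fn$ be as in Section \ref{quat}. The ring $\Lambda_K$ is Noetherian and $\fn$-adically complete \cite[Chapter 7]{DDMS}. Every commutator in $K$ lies in $K_4$, so it is a $p^2$-th power and lies in $1+\fn^3$. Hence $\operatorname{gr}_\fn\Lambda_K$ is a finitely generated commutative $\F_p$-algebra.

\begin{lemma}\label{AR}
Let $A$ be a commutative Noetherian ring and $\fr$ an ideal of $A$. Let $P$ be an $(A,\Lambda_K)$-bimodule, finitely generated over $\Lambda_K$. Let $\lambda:P\to A$ be an $A$-linear surjection with $\lambda(P\fn^c)\subset\fr$ for large $c$. Then there is $c\ge1$ such that, for all $t\in A$ and $L\ge0$,
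\[
tP\subset\sum_{i=0}^L\fr^{L-i}P\fn^{ci}\quad\Longrightarrow\quad t\in\fr^L.
\]
\end{lemma}

\begin{proof}
Put $P_{ij}=\fr^jP\fn^i$ and $Q_{ij}=P_{ij}\cap\fr^{j+1}P$. The bigraded module $\bigoplus_{i,j}P_{ij}/P_{i+1,j}$ is finitely generated over a polynomial ring over $\operatorname{gr}_\fn\Lambda_K$, with one variable for each generator of $\fr$. The images of the $Q_{ij}$ form a submodule, which is therefore generated in degrees $i\le c$ for some $c$. Enlarge $c$ so that $\lambda(P\fn^c)\subset\fr$.

For all $i,j\ge0$ we get $Q_{i+c,j}\subset Q_{c,j}\fn^i+Q_{i+c+1,j}$. We iterate this inclusion. Since $\Lambda_K$-submodules of $P$ are closed, we obtain
\begin{equation}\label{uniform}
\fr^jP\fn^{i+c}\cap\fr^{j+1}P\subset\fr^{j+1}P\fn^i\qquad(i,j\ge0).
\end{equation}

Put $F_j=\sum_{i=0}^{L-j}\fr^{L-i}P\fn^{ci}$. We show by induction on $j\le L$ that $t\in\fr^j$ and $tP\subset F_j$. For $j=0$ this is the hypothesis. Assume it for some $j<L$. We have
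\[
F_j=F_{j+1}+\fr^jP\fn^{c(L-j)},\qquad F_{j+1}\subset\fr^{j+1}P.
\]
Hence $\lambda(F_j)\subset\fr^{j+1}$, and the surjectivity of $\lambda$ gives $t\in\fr^{j+1}$. It follows that
\[
tP\subset F_j\cap\fr^{j+1}P=F_{j+1}+\bigl(\fr^jP\fn^{c(L-j)}\cap\fr^{j+1}P\bigr).
\]
By \eqref{uniform}, the right side equals $F_{j+1}$.
\end{proof}

\end{document}
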